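\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,times}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Ai}{{\rm Ai}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}_0}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\er}{{\bf e}_r}
\newcommand{\et}{{\bf e}_\theta}
\newcommand{\Ws}{W^{1,2}_{0,\sigma}}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{An energy method for stationary two-dimensional flows\\
around a fast rotating disk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Abstract}
We give a short proof of the theorems of Gallagher, Higaki and Maekawa on
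Navier-Stokes flows around a rotating disk: existence and local uniqueness at
every nonzero speed, axisymmetrization at high speed, and the boundary layer
decomposition. The rates that they derived from a construction with Airy
functions are obtained from two energy estimates for the noslip problem itself.
The boundary layer is then read off from the solution, with no remainder.

\vspace{0.3cm}
\noindent {\bf Keywords}\, Navier-Stokes equations $\cdot$ exterior domain
$\cdot$ rotating disk $\cdot$ energy method $\cdot$ boundary layer

\vspace{0.3cm}
\noindent {\bf Mathematics Subject Classification}\, 35Q30 $\cdot$ 76D03
$\cdot$ 76D05 $\cdot$ 76D10

\section{Introduction}

A body spinning in a viscous fluid acts on the flow in two ways. It averages the
flow in the angular direction, and it produces a strong shear along its surface.
For a disk in the plane, Gallagher, Higaki and Maekawa \cite{GHM} showed that
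the averaging prevails. Forced flows that are stationary in the frame of the
disk exist at every nonzero speed, and as the speed grows they become
axisymmetric and develop a thin boundary layer. Our aim is to prove all three of
their theorems by a much shorter argument.

We begin with the equations. Let $\Omega=\{x\in\R^2~|~|x|>1\}$, let
$\alpha\in\R\setminus\{0\}$ be the angular speed, and write
$x^\bot=(-x_2,x_1)$ and $\rot u=\partial_1u_2-\partial_2u_1$. In the rotating
frame, a stationary flow driven by a force $f$ satisfies
\begin{equation}\tag{NS$_\alpha$}
\left\{\begin{aligned}
&-\Delta u-\alpha(x^\bot\cdot\nabla u-u^\bot)+\nabla p=-u\cdot\nabla u+f\,,
\quad \dv u=0 &&\text{in }\Omega\,,\\
&u=\alpha x^\bot &&\text{on }\partial\Omega\,.
\end{aligned}\right.
\end{equation}
For $f=0$ one solution is $\alpha U$, where $U=x^\bot/|x|^2$. After all
gradients are put into the pressure, the perturbation $v=u-\alpha U$ obeys
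\begin{equation}\tag{$\widetilde{\rm NS}_\alpha$}\label{NS}
\left\{\begin{aligned}
&-\Delta v-\alpha(x^\bot\cdot\nabla v-v^\bot)+\alpha U^\bot\rot v+\nabla q
=-v^\bot\rot v+f\quad\text{in }\Omega\,,\\
&\dv v=0\quad\text{in }\Omega\,,\qquad v=0\quad\text{on }\partial\Omega\,.
\end{aligned}\right.
\end{equation}

We now review earlier work. In three dimensions, stationary flows around a
rotating body were constructed by Galdi \cite{G1} and by Farwig and Hishida
\cite{FH}, among others. In two dimensions, Hishida \cite{Hi} found that
rotation removes the Stokes paradox, and Higaki, Maekawa and Nakahara \cite{HMN}
solved the nonlinear problem for a slowly rotating body. Flows near $\alpha U$
that are stationary in the fixed frame form a different problem, treated by
Hillairet and Wittwer \cite{HW} and, with a flux, by Guo and Hillairet
\cite{GH}. See also Pan and Zhao \cite{PZ} for the vanishing viscosity limit
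outside a rotating disk.

To our knowledge, the only existing proof of the results below is that of
\cite{GHM}. Its main difficulty is the linear estimate
\begin{equation}\label{key}
|\alpha n|^{\frac23}\|v_n\|_{L^2}+|\alpha n|^{\frac13}\|\nabla v_n\|_{L^2}
\le C\|f_n\|_{L^2}
\end{equation}
for the angular modes $1\le|n|\ll|\alpha|^{1/2}$. There one solves a problem
with a slip condition, builds an approximate boundary layer from the Airy
function, corrects it to an exact solution, and proves a nondegeneracy condition
in order to restore the noslip condition. Whether energy computations alone can
give \eqref{key} is left open in \cite[Remark 3.3]{GHM}. A scheme of the same
kind is used for Poiseuille flows by Sha, Wang and Xie \cite{SWX}. For Prandtl
layers, G\'erard-Varet and Maekawa \cite{GM} obtain analogous bounds by a
Rayleigh-Airy iteration. Chen, Wu and Zhang \cite{CWZ} replace the iteration by
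energy estimates and treat part of the operator directly under the noslip
condition, but for the full operator they too use an artificial boundary
condition and an Airy corrector.

The present proof is simpler in three respects.

\medskip
\noindent (1) Estimate \eqref{key} is proved directly, with no slip problem,
special function or matching condition.

\noindent (2) A single contraction argument covers all $\alpha\ne0$.

\noindent (3) The boundary layer decomposition is deduced from the estimates,
and it is exact.
\medskip

We use the function spaces of \cite{GHM}. In polar coordinates $(r,\theta)$,
with $\er=x/|x|$ and $\et=\er^\bot$, a vector field has the Fourier expansion
\[
v=\sum_{n\in\mathbb Z}v_n\,,\qquad
v_n=\cP_nv=\big(v_{r,n}(r)\,\er+v_{\theta,n}(r)\,\et\big)e^{in\theta}\,.
\]
We put $\cQ=I-\cP_0$. Solutions and forces are taken in
\[
X=\cP_0W^{1,\infty}_0(\Omega)^2\oplus\cQ W^{1,2}_0(\Omega)^2\,,\qquad
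Y=\cP_0L^1(\Omega)^2\oplus\cQ L^2(\Omega)^2\,,
\]
where $W^{1,p}_0$ consists of the $W^{1,p}$ functions with zero trace. All norms
are taken over $\Omega$, and $\|\cdot\|$ is the $L^2$ norm. Finally we set
\begin{gather*}
\ell=\min\{|\alpha|,1\}\,,\qquad m=\min\{|\alpha|,|\alpha|^{\frac13}\}\,,\\
\|v\|_\alpha=\frac1m\big(\|v_0\|_{W^{1,\infty}}+\|\cQ v\|_{L^\infty}\big)
+\frac1\ell\,\|\cQ v\|_{W^{1,2}}\,.
\end{gather*}

\begin{theorem}\label{thm1}
There are absolute constants $\gamma,\epsilon,C>0$ with the following property.
Let $\alpha\ne0$ and let $f\in Y$ satisfy
\begin{equation}\label{small}
\|f_{\theta,0}\|_{L^1}\le\gamma m\,,\qquad\|\cQ f\|\le\gamma\ell m\,.
\end{equation}
Then \eqref{NS} has exactly one solution $v$ in the closed convex set
\[
\mathcal B=\{v\in X~|~\dv v=0\,,\ \|v\|_\alpha\le\epsilon\}\,.
\]
It lies in $L^\infty(\Omega)^2\cap W^{2,1}_{loc}(\overline\Omega)^2$, and its
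pressure lies in $W^{1,1}_{loc}(\overline\Omega)$.

\noindent{\rm (i)} If $|\alpha|<1$, then
\begin{gather*}
\|v_0\|_{W^{1,\infty}}\le C\|f_{\theta,0}\|_{L^1}
+C|\alpha|^{-\frac32}\|\cQ f\|^2\,,\\
|\alpha|\,\|\cQ v\|+|\alpha|^{\frac12}\|\nabla\cQ v\|
+|\alpha|^{\frac34}\sum_{n\ne0}\|v_n\|_{L^\infty}\le C\|\cQ f\|\,.
\end{gather*}
{\rm (ii)} If $|\alpha|\ge1$, then
\begin{gather*}
\|v_0\|_{W^{1,\infty}}\le C\|f_{\theta,0}\|_{L^1}+C|\alpha|^{-1}\|\cQ f\|^2\,,\\
|\alpha|^{\frac23}\|\cQ v\|+|\alpha|^{\frac13}\|\nabla\cQ v\|
+\Big(\frac{|\alpha|}{1+\log|\alpha|}\Big)^{\frac12}
\sum_{n\ne0}\|v_n\|_{L^\infty}\le C\|\cQ f\|\,.
\end{gather*}
\end{theorem}

The thresholds in \eqref{small} are $\gamma|\alpha|$ and $\gamma|\alpha|^2$ in
case (i), which is \cite[Theorem 1.1 (i)]{GHM}. Both equal
$\gamma|\alpha|^{1/3}$ in case (ii). This case is \cite[Theorem 1.2]{GHM}, now
for all $|\alpha|\ge1$, and so it also contains \cite[Theorem 1.1 (ii)]{GHM}.
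The uniqueness classes of \cite[Section 4]{GHM} depend on a small parameter, and
they lie in $\mathcal B$ when that parameter is at most $\epsilon/4$.

Here is the idea behind \eqref{key}. Let $\omega=\rot v_n$ and
$\beta=|2\alpha n|^{1/3}$. The obstacle to an energy estimate for $\omega$ is
its unknown boundary value $\omega(1)$. We subtract this value with a cutoff of
width $\beta^{-1}$, at a cost $\beta^{1/2}|\omega(1)|$. Because $v_n$ vanishes
on the boundary, interpolation gives
$|\omega(1)|\le\|v_n\|^{1/4}\|\nabla\omega\|^{3/4}$. This leads to the first of
the inequalities
\[
\|\nabla\omega\|\le C\big(\|f_n\|+\beta^2\|v_n\|\big)\,,\qquad
\beta^2\|v_n\|\le\eta^2\|\nabla\omega\|+C_\eta\|f_n\|\,.
\]
The second comes from the imaginary part of the energy identity for $v_n$. It
holds for every $\eta>0$, so the two inequalities close.

The second theorem describes the limit $|\alpha|\to\infty$ for a fixed force.

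\begin{theorem}\label{thm2}
Let $f\in Y$. There are constants $\alpha_0$ and $C$, depending only on
$\|f\|_Y$, such that for $|\alpha|\ge\alpha_0$ Theorem \ref{thm1} applies and
its solution satisfies
\begin{equation}\label{axi}
\|v-v_0^{\rm linear}\|_{L^\infty}\le
C|\alpha|^{-\frac12}(\log|\alpha|)^{\frac12}\,.
\end{equation}
The field $v_0^{\rm linear}$ solves the linear system \eqref{S} below with force
$\cP_0f$ and does not depend on $\alpha$. For $1\le|n|\le|\alpha|^{1/2}$ one has
\begin{equation}\label{decomp}
v_n=v_n^{\rm slip}+v_n^{\rm slow}+v_{n,\rm BL}\,,\qquad
\|v_n^{\rm slip}\|+\|v_n^{\rm slow}\|+\|v_{n,\rm BL}\|
\le C|\alpha n|^{-\frac23}\,,
\end{equation}
where $\er\cdot v_n^{\rm slip}=\rot v_n^{\rm slip}=0$ on $\partial\Omega$, where
$\rot v_n^{\rm slow}=0$ in $\Omega$, and where $v_{n,\rm BL}$ is a boundary
layer of thickness $|2\alpha n|^{-1/3}$ in the sense of Proposition
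\ref{prop.BL} {\rm (c)}.
\end{theorem}

This is \cite[Theorem 1.3]{GHM}, with the notion of boundary layer given in
\cite[Proposition 3.2]{GHM}. The statement there is for
$|n|\le\kappa|\alpha|^{1/2}$ with a small $\kappa$, and it allows a fourth term
$\widetilde v_n$ of size $|\alpha n|^{-1}$. Here $\kappa=1$ and
$\widetilde v_n=0$, because our layer solves the homogeneous equation exactly.

Several ingredients are due to \cite{GHM} and are proved again below: the sign
in \eqref{imag}, a weighted inequality of the type \eqref{poincare}, the
coercivity of the vorticity equation under the Dirichlet condition, the form of
the decomposition \eqref{decomp}, and the cancellation in the nonlinear term.
The exponential weight in Lemma \ref{lem.decay} is Agmon's device \cite{Ag}. The
new step is the argument of Subsection \ref{sub.low}.

Section \ref{sec.pre} collects formulas and elementary inequalities. Section
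\ref{sec.lin} treats the linearized system, and Section \ref{sec.nl} proves the
two theorems. The appendix, which the proofs do not use, shows that our layer
agrees with the Airy profile of \cite{GHM} up to a remainder of size
$|\alpha n|^{-1}$.

\section{Preliminaries}\label{sec.pre}

Functions may be complex valued, and
$\langle f,g\rangle=\int_\Omega f\cdot\overline g\dd x$. Unless stated
otherwise, $C$ denotes an absolute constant.

\subsection{Operators on a single mode}

Once $n$ is fixed we identify a scalar $g(r)e^{in\theta}$ with its profile
$g(r)$, so that $|\nabla g|^2=|g'|^2+n^2r^{-2}|g|^2$ and $-\Delta$ becomes
\[
H_n=-\frac{{\rm d}^2}{{\rm d}r^2}-\frac1r\frac{{\rm d}}{{\rm d}r}
+\frac{n^2}{r^2}\,.
\]
For a field $v=(v_r\er+v_\theta\et)e^{in\theta}$ of mode $n$ we have
\begin{equation}\label{polar}
r\dv v=(rv_r)'+inv_\theta\,,\qquad r\rot v=(rv_\theta)'-inv_r\,,\qquad
x^\bot\cdot\nabla v-v^\bot=inv\,.
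\end{equation}
The field with streamfunction $\psi$ is
$V_n[\psi]=(\frac{in}r\psi\,\er-\psi'\,\et)e^{in\theta}$. It is solenoidal, and
$\rot V_n[\psi]=H_n\psi$.

\subsection{The Stokes system and three inequalities}

Let $\Ws=\{v\in W^{1,2}_0(\Omega)^2~|~\dv v=0\}$. We use two textbook facts.

\medskip
\noindent (F1) The solenoidal fields in $C_0^\infty(\Omega)^2$ are dense in
$\Ws$ \cite[Section III.4]{Ga}. In particular $\|\nabla v\|=\|\rot v\|$ on
$\Ws$.

\noindent (F2) If $v\in\Ws$, $g\in L^2(\Omega)^2$ and
$\langle\nabla v,\nabla\varphi\rangle=\langle g,\varphi\rangle$ for all
$\varphi\in\Ws$, then $v\in W^{2,2}(\Omega)^2$ and $-\Delta v+\nabla q=g$ for
some $q\in W^{1,2}_{loc}(\overline\Omega)$ \cite[Theorem III.2.1.1]{So}.
\medskip

Throughout the paper
\[
w=(1-r^{-2})^{\frac12}\,,\qquad\text{so that}\qquad
\|g\|^2=\|g/r\|^2+\|wg\|^2\,,\qquad w^2\le2(r-1)\,.
\]

\begin{lemma}
Let $g\in W^{1,2}$ be a scalar or a vector field of mode $n\ne0$. Then
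\begin{equation}\label{sup}
\|g\|_{L^\infty}^2\le\|g\|\,\|\nabla g\|\,.
\end{equation}
If moreover $g=0$ on $\partial\Omega$, then
\begin{align}
\|g/r\|^2&\le\delta^2\|\nabla g\|^2+\delta^{-1}\|wg\|^2
\qquad\text{for all }\delta>0\,,\label{poincare}\\
\|g/r\|^2&\le4n^{-2}\|\nabla g\|^2+\|wg\|^2\,.\label{hardy}
\end{align}
\end{lemma}

\begin{proof}
The modulus of $g$ depends only on $r$, and
$|g(r)|^2\le2\int_r^\infty|g||\partial_rg|\dd s$ gives \eqref{sup}. For
\eqref{poincare}, use $|g(r)|^2\le\delta\int_1^\infty|\partial_rg|^2\dd s$ when
$r\le1+\delta$, and $r^{-2}=w^2/(r^2-1)\le w^2/\delta$ when $r\ge1+\delta$. If
$|n|=1$, then \eqref{hardy} follows by taking $\delta=1$. If $|n|\ge2$, it
follows from $r|\nabla g|\ge|x^\bot\cdot\nabla g|\ge(|n|-1)|g|$; see
\eqref{polar}.
\end{proof}

\section{Analysis of the linearized system}\label{sec.lin}

This section concerns the system
\begin{equation}\tag{S$_\alpha$}\label{S}
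\left\{\begin{aligned}
&-\Delta v-\alpha(x^\bot\cdot\nabla v-v^\bot)+\alpha U^\bot\rot v+\nabla q=f
\quad\text{in }\Omega\,,\\
&\dv v=0\quad\text{in }\Omega\,,\qquad v=0\quad\text{on }\partial\Omega\,.
\end{aligned}\right.
\end{equation}
It commutes with rotations, so the modes decouple. For $n\ne0$ we write
\[
k=|\alpha n|\,,\qquad\beta=(2k)^{\frac13}\,,\qquad
\tau_n=\frac1{n^2+k^{2/3}}+\frac1k\,.
\]

\subsection{Estimates for all speeds}

\begin{proposition}\label{prop.lin}
For $\alpha\ne0$ and $f\in Y$, system \eqref{S} has a unique solution $v=\cS f$
in $X$. One has $v\in W^{2,1}_{loc}(\overline\Omega)^2$ and
$q\in W^{1,1}_{loc}(\overline\Omega)$. The mode $v_0$ does not depend on
$\alpha$, and
\begin{gather}
\|v_0\|_{W^{1,\infty}}\le C\|f_{\theta,0}\|_{L^1}\,,\label{est0}\\
\tau_n^{-1}\|v_n\|+\tau_n^{-\frac12}\|\nabla v_n\|
+\tau_n^{-\frac34}\|v_n\|_{L^\infty}\le C\|f_n\|\,,\qquad n\ne0\,.\label{estn}
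\end{gather}
If $1\le n^2\le8|\alpha|$, then $\omega_n=\rot v_n$ satisfies
\begin{equation}\label{estlow}
\beta^2\|v_n\|+\beta\|\nabla v_n\|+\beta^{\frac12}|\omega_n(1)|
+\|\nabla\omega_n\|\le C\|f_n\|\,.
\end{equation}
\end{proposition}

\subsubsection{The $0$ mode}

The conditions $(rv_{r,0})'=0$ and $v_{r,0}(1)=0$ force $v_{r,0}=0$. With
$\omega_0=\rot v_0$, the system reduces to $-\omega_0'=f_{\theta,0}$ and
$q_0'=f_{r,0}+\alpha\omega_0/r$. The second equation defines the pressure. The
first is solved by
\[
\omega_0(r)=\int_r^\infty f_{\theta,0}\dd s\,,\qquad
v_{\theta,0}(r)=\frac1r\int_1^rs\,\omega_0(s)\dd s\,.
\]
Since $r|\omega_0|\le\|f_{\theta,0}\|_{L^1}$ and
$v_{\theta,0}'=\omega_0-v_{\theta,0}/r$, we obtain \eqref{est0} and the stated
local regularity. Any other solution differs from this one by a multiple of
$(r-r^{-1})\et$, which is unbounded.

\subsubsection{Energy identity and solvability for the $n$ mode}

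Fix $n\ne0$. Until the end of Subsection \ref{sub.high} we write $v,f,\omega$
for $v_n,f_n,\omega_n$. By \eqref{polar} and (F1), the problem is to find
$v\in\cP_n\Ws$ such that
\begin{equation}\label{weak}
\fa(v,\varphi):=\langle\nabla v,\nabla\varphi\rangle
-i\alpha n\langle v,\varphi\rangle
+\alpha\langle U^\bot\rot v,\varphi\rangle=\langle f,\varphi\rangle
\end{equation}
for all $\varphi\in\cP_n\Ws$. By orthogonality, \eqref{weak} then holds for all
$\varphi\in\Ws$.

Let $v$ be any element of $\cP_n\Ws$. We have $U^\bot=-\er/r$, and $\dv v=0$
gives $(v_r/r)'=-(inv_\theta+2v_r)/r^2$. An integration by parts, justified by
(F1), yields
\[
\langle U^\bot\rot v,v\rangle
=-2\pi\int_1^\infty\big((rv_\theta)'-inv_r\big)\frac{\overline{v_r}}r\dd r
=in\|v/r\|^2-2J\,,\qquad J=\langle v_\theta/r,v_r/r\rangle\,.
\]
Hence $\fa(v,v)=\|\nabla v\|^2-i\alpha n\|wv\|^2-2\alpha J$. Clearly
$2|J|\le\|v/r\|^2$. Since $v_\theta=\frac in(rv_r)'$, we also have
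$\Im J=\frac\pi n\int_1^\infty(|rv_r|^2)'\,r^{-2}\dd r=\frac1n\|v_r/r\|^2$, and
therefore
\begin{equation}\label{imag}
\Im\fa(v,v)=-\alpha n\Big(\|wv\|^2+\frac2{n^2}\|v_r/r\|^2\Big)\,.
\end{equation}
Consequently
\begin{equation}\label{energy}
k\|wv\|^2\le|\fa(v,v)|\,,\qquad
\|\nabla v\|^2\le|\fa(v,v)|+|\alpha|\,\|v/r\|^2\,.
\end{equation}
Together with \eqref{poincare} for $\delta=(2|\alpha|)^{-1/2}$, these give
$\|v\|_{W^{1,2}}^2\le C_\alpha|\fa(v,v)|$. By the Lax-Milgram lemma,
\eqref{weak} has a unique solution $v$. It lies in $W^{2,2}(\Omega)^2$ by (F2),
and it satisfies \eqref{energy} with $|\fa(v,v)|\le\|f\|\|v\|$.

\subsubsection{Estimate of the $n$ mode with $n^2\le8|\alpha|$}\label{sub.low}

In this range $1\le|n|\le2\beta$. We take the curl of the equation and use
$\rot(U^\bot\omega)=U\cdot\nabla\omega=in\omega/r^2$. Thus
$\omega\in W^{1,2}(\Omega)$ satisfies
\begin{equation}\label{vort}
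A_n\omega=\rot f\,,\qquad A_n=H_n-i\alpha nw^2\,.
\end{equation}
The form of $A_n$ and the associated norm are
\[
\fb(g,\varphi)=\langle\nabla g,\nabla\varphi\rangle
-i\alpha n\langle wg,w\varphi\rangle\,,\qquad
[g]^2=\|\nabla g\|^2+k\|wg\|^2\,,
\]
and they satisfy
\begin{equation}\label{form}
|\fb(g,\varphi)|\le[g]\,[\varphi]\,,\qquad[g]^2\le\sqrt2\,|\fb(g,g)|\,.
\end{equation}
By \eqref{vort}, $|\fb(\omega,\varphi)|\le\|f\|\|\nabla\varphi\|$ for all
$\varphi\in W^{1,2}_0(\Omega)$.

Let $\chi=(1-\beta(r-1))_+$, viewed as a scalar of mode $n$. Its support has
area at most $C/\beta$, and there $|\nabla\chi|^2+kw^2\chi^2\le6\beta^2$. Hence
$[\chi]\le C\beta^{1/2}$. The function $\varphi=\omega-\omega(1)\chi$ vanishes
on $\partial\Omega$, so
\[
[\varphi]^2\le\sqrt2\,\big|\fb(\omega,\varphi)-\omega(1)\fb(\chi,\varphi)\big|
\le C\big(\|f\|+\beta^{\frac12}|\omega(1)|\big)[\varphi]\,.
\]
It follows that
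\begin{equation}\label{lift}
\|\nabla\omega\|\le[\varphi]+|\omega(1)|\,[\chi]
\le C\big(\|f\|+\beta^{\frac12}|\omega(1)|\big)\,.
\end{equation}
Since $v=0$ on $\partial\Omega$, an integration by parts and then \eqref{sup}
give
\begin{equation}\label{interp}
\|\nabla v\|^2=\|\omega\|^2=\langle\rot v,\omega\rangle
\le\|v\|\,\|\nabla\omega\|\,,\qquad
|\omega(1)|\le\|v\|^{\frac14}\|\nabla\omega\|^{\frac34}\,.
\end{equation}
We insert the last bound into \eqref{lift} and apply Young's inequality:
\begin{equation}\label{first}
\|\nabla\omega\|\le C_*\big(\|f\|+\beta^2\|v\|\big)\,,
\end{equation}
with an absolute constant $C_*$.

In the other direction, \eqref{poincare}, \eqref{interp} and the first
inequality of \eqref{energy} give
\[
\|v\|^2\le\delta^2\|\nabla v\|^2+(1+\delta^{-1})\|wv\|^2
\le\Big(\delta^2\|\nabla\omega\|+\frac{1+\delta^{-1}}k\|f\|\Big)\|v\|\,.
\]
Take $\delta=\eta/\beta$ with $\eta>0$. As $k=\beta^3/2$ and $\beta\ge1/2$, we
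get
\begin{equation}\label{second}
\beta^2\|v\|\le\eta^2\|\nabla\omega\|+(4+2\eta^{-1})\|f\|\,.
\end{equation}
For $\eta^2=1/(2C_*)$, inequalities \eqref{first} and \eqref{second} imply
$\beta^2\|v\|+\|\nabla\omega\|\le C\|f\|$. With \eqref{interp} this proves
\eqref{estlow}. Since $\beta^{-2}\le C\tau_n$ in this range, \eqref{estn}
follows from \eqref{estlow} and \eqref{sup}.

\subsubsection{Estimate of the $n$ mode with $n^2>8|\alpha|$}\label{sub.high}

Here \eqref{energy} and \eqref{hardy} give
$\|\nabla v\|^2\le2\|f\|\|v\|+\frac12\|\nabla v\|^2$, that is,
$\|\nabla v\|^2\le4\|f\|\|v\|$. Using \eqref{hardy} once more,
\[
\|v\|^2\le4n^{-2}\|\nabla v\|^2+2\|wv\|^2
\le\big(16n^{-2}+2k^{-1}\big)\|f\|\|v\|\,.
\]
As $k^{2/3}\le n^2$, we obtain $\|v\|\le C\tau_n\|f\|$ and
$\|\nabla v\|^2\le C\tau_n\|f\|^2$. With \eqref{sup} this proves \eqref{estn}.

\subsubsection{Proof of Proposition \ref{prop.lin}}

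Uniqueness and the estimates have been shown mode by mode, and it remains to sum.
Since $|n|\tau_n\le1+|\alpha|^{-1}$, the orthogonal series $\sum_{n\ne0}v_n$
converges in $\Ws$, and $\sum_{n\ne0}inv_n$ converges in $L^2$. We may therefore
add the identities \eqref{weak}. By (F2) and \eqref{polar}, the sum lies in
$W^{2,2}(\Omega)^2$ and solves \eqref{S} with force $\cQ f$ and a pressure in
$W^{1,2}_{loc}(\overline\Omega)$. Adding $v_0$ gives $\cS f$. By uniqueness, it
is real when $f$ is real. \qed

\subsection{The boundary layer in the fast rotation case}\label{sub.fast}

In this subsection $|\alpha|\ge2^{23}$ and $1\le|n|\le|\alpha|^{1/2}$. Then
$\beta\ge256$ and $|n|\le2^{-1/3}\beta\le\beta-1$. The boundary layer variable
is
\[
\rho=\beta(r-1)\,.
\]

\begin{proposition}\label{prop.BL}
The $n$ mode of $v=\cS f$ is a sum
$v_n=v_n^{\rm slip}+v_n^{\rm slow}+v_{n,\rm BL}$ with the following properties.
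\begin{itemize}
\item[\rm(a)] $v_n^{\rm slip}$ solves the equations of \eqref{S} in $\Omega$
with force $f_n$, and $\er\cdot v_n^{\rm slip}=\rot v_n^{\rm slip}=0$ on
$\partial\Omega$.
\item[\rm(b)] $v_n^{\rm slow}=V_n[a_nr^{-|n|}]$, which is irrotational.
\item[\rm(c)] $v_{n,\rm BL}=V_n[b_nG(\beta(r-1))]$. The profile
$G=G_{n,\alpha}$ is smooth and independent of $f$, and
$|G^{(j)}(\rho)|\le C_je^{-\rho}$ for all $j\ge0$ and $\rho\ge0$, where $C_j$
depends only on $j$.
\end{itemize}
Moreover,
\begin{equation}\label{estBL}
|a_n|+|b_n|\le Ck^{-\frac56}\|f_n\|\,,\qquad
\|v_n^{\rm slip}\|+\|v_n^{\rm slow}\|+\|v_{n,\rm BL}\|
\le Ck^{-\frac23}\|f_n\|\,.
\end{equation}
\end{proposition}

The amplitude of the layer is the boundary vorticity $\omega_n(1)$, which
\eqref{estlow} already controls. What is left to prove is the decay of the
profile.

\begin{lemma}\label{lem.decay}
If $|R(r)|\le\beta^2e^{-3\rho}$, then $A_ng=R$ has a unique solution
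$g\in W^{1,2}_0(\Omega)$ of mode $n$, and $|g|\le Ce^{-2\rho}$.
\end{lemma}

\begin{proof}
Inequality \eqref{poincare} with $\delta=1/\beta$ gives $\beta\|u\|\le2[u]$ for
$u\in W^{1,2}_0(\Omega)$ of mode $n$. Existence and uniqueness thus follow from
\eqref{form} and the Lax-Milgram lemma.

For $M>0$ let $\Phi=\min\{2(\rho-256)_+,M\}$ and $u=e^\Phi g$. If $\rho\ge256$,
then $\beta w^2\ge\beta(1-r^{-1})=\beta\rho/(\beta+\rho)\ge128$, so
$kw^2\ge64\beta^2$. Hence $|\Phi'|\le\frac14k^{1/2}w$ almost everywhere. Testing
the equation with $e^\Phi u$ gives
\[
\langle e^\Phi R,u\rangle
=\fb(u,u)-\|\Phi'u\|^2+2i\,\Im\langle u',\Phi'u\rangle\,.
\]
The last two terms have moduli at most $\frac1{16}[u]^2$ and $\frac14[u]^2$. By
\eqref{form},
\[
[u]^2\le3\|e^\Phi R\|\,\|u\|\le C\beta^{\frac32}\cdot\beta^{-1}[u]\,.
\]
Now \eqref{sup} yields $\|u\|_{L^\infty}^2\le2\beta^{-1}[u]^2\le C$, and we let
$M\to\infty$.
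\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.BL}]
(The profile) Since $kw^2\le\beta^2\rho$, we have
$|A_ne^{-4\rho}|\le C\beta^2e^{-3\rho}$. We correct $e^{-4\rho}$ by means of
Lemma \ref{lem.decay} and obtain a smooth function $h$ with
\[
A_nh=0\,,\qquad h|_{r=1}=1\,,\qquad|h|\le Ce^{-2\rho}\,.
\]
To pass to a streamfunction we integrate from infinity. For a continuous $g$
with $|g|\le e^{-2\rho}$, and with $t=\log(s/r)$, define $T_ng$ by the first of
the formulas
\[
T_ng(r)=-\int_r^\infty\frac{\sinh(|n|t)}{|n|}\,g(s)\,s\dd s\,,\qquad
(T_ng)'(r)=\int_r^\infty\cosh(|n|t)\,g(s)\,\frac sr\dd s\,.
\]
Because $t\le(s-r)/r$ and $|n|+1\le\beta$, the two kernels are bounded by
$(s-r)e^{\beta(s-r)}$ and $e^{\beta(s-r)}$. Differentiating once more, we find
\begin{equation}\label{T}
H_nT_ng=g\,,\qquad\beta^2|T_ng|+\beta|(T_ng)'|\le2e^{-2\rho}\,.
\end{equation}
Set $G(\rho)=\beta^2T_nh(r)$. Then $|G|+|\partial_\rho G|\le Ce^{-2\rho}$.

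For the higher derivatives, integrate $(rh')'=(n^2r^{-2}-i\alpha nw^2)rh$ from
infinity, where $rh'$ tends to zero because $h$ is bounded. This gives
$|\partial_\rho h|\le C(1+\rho)e^{-2\rho}$. With $\pm$ the sign of $\alpha n$,
we have
\begin{equation}\label{scaled}
\beta^{-2}H_n=-\partial_\rho^2-\frac{\partial_\rho}{\beta+\rho}
+\frac{n^2}{(\beta+\rho)^2}\,,\qquad
\beta^{-2}A_n=\beta^{-2}H_n\mp\frac{i\beta}2
\Big(1-\frac{\beta^2}{(\beta+\rho)^2}\Big)\,.
\end{equation}
These coefficients and each of their $\rho$-derivatives are $O(1+\rho)$,
uniformly in $n$ and $\alpha$. By induction, the equations $A_nh=0$ and
$\beta^{-2}H_nG=h$ bound each $\rho$-derivative of $h$ and $G$ by a fixed
polynomial times $e^{-2\rho}$. This is the decay required in (c).

\smallskip
\noindent(The decomposition) Put
\[
b_n=\beta^{-2}\omega_n(1)\,,\qquad a_n=-b_nG(0)\,,
\]
define $v_n^{\rm slow}$ and $v_{n,\rm BL}$ by (b) and (c), and let
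$z=v_n^{\rm slow}+v_{n,\rm BL}$ and $v_n^{\rm slip}=v_n-z$. The streamfunction
of $z$ vanishes at $r=1$, and $\rot z=\omega_n(1)h$. This gives the boundary
conditions in (a). The field $F=-\Delta z-i\alpha nz+\alpha U^\bot\rot z$ has
$\rot F=\omega_n(1)A_nh=0$, so by \eqref{polar} it is the gradient of
$rF_\theta/(in)$. Hence $v_n^{\rm slip}$ solves the same equations as $v_n$,
with another pressure.

\smallskip
\noindent(The estimates) By \eqref{estlow},
$|a_n|+|b_n|\le C\beta^{-5/2}\|f_n\|$. Direct integration gives
\[
\|v_n^{\rm slow}\|^2=2\pi|n||a_n|^2\,,\qquad
\|v_{n,\rm BL}\|^2\le C\beta^{-1}(n^2+\beta^2)|b_n|^2\,.
\]
As $|n|\le\beta$, both fields have norm at most $C\beta^{-2}\|f_n\|$. The same
is true of $v_n$ by \eqref{estlow}, and hence of $v_n^{\rm slip}$. This proves
\eqref{estBL}.
\end{proof}

\section{The nonlinear problem}\label{sec.nl}

\subsection{Summation of the linear estimates}

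If $|\alpha|<1$, then $\tau_n\le2|\alpha n|^{-1}$, and so
$\sum_{n\ne0}\tau_n^{3/2}\le C|\alpha|^{-3/2}$. If $|\alpha|\ge1$, then
$\tau_n\le2|\alpha|^{-2/3}$, and splitting the sum at $|n|=|\alpha|^{1/2}$ gives
\[
\sum_{n\ne0}\tau_n^{\frac32}
\le C\sum_{n\ne0}\Big(\frac1{|n|^3+|\alpha n|}+\frac1{|\alpha n|^{3/2}}\Big)
\le C\,\frac{1+\log|\alpha|}{|\alpha|}\,.
\]
Let $E(v)$ be the left-hand side of the second inequality in Theorem \ref{thm1}
(i) or (ii), according to the size of $|\alpha|$. From \eqref{estn},
orthogonality and the Cauchy-Schwarz inequality we obtain, for $v=\cS g$ with
$g\in Y$,
\begin{equation}\label{sum}
E(v)\le C\|\cQ g\|\,,\qquad\text{and so}\qquad
\|\cQ v\|_{W^{1,2}}+\|\cQ v\|_{L^\infty}\le\frac Cm\|\cQ g\|\,.
\end{equation}
Since $\ell\le m$, this and \eqref{est0} imply
\begin{equation}\label{Sbound}
\|\cS g\|_\alpha\le\frac Cm\|g_{\theta,0}\|_{L^1}+\frac C{\ell m}\|\cQ g\|\,.
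\end{equation}

\subsection{Proof of Theorem \ref{thm1}}

For solenoidal $u,v\in X\cap L^\infty(\Omega)^2$ let
\[
N(u,v)=-u^\bot\rot\cQ v-(\cQ u)^\bot\rot v_0\,.
\]
Then $-v^\bot\rot v=N(v,v)-v_0^\bot\rot v_0$. As $v_0=v_{\theta,0}\et$, the last
term is a bounded function of $r$ times $\er$, hence the gradient of a Lipschitz
function. Moreover $\cP_0N(u,v)=-\cP_0\big((\cQ u)^\bot\rot\cQ v\big)$.
H\"older's inequality therefore gives
\begin{align}
\|\cP_0N(u,v)\|_{L^1}&\le C\|\cQ u\|\,\|\nabla\cQ v\|
\le C\ell^2\|u\|_\alpha\|v\|_\alpha\,,\label{N0}\\
\|N(u,v)\|&\le Cm\big(\|u\|_\alpha\|\nabla\cQ v\|+\|\cQ u\|\,\|v\|_\alpha\big)
\le C\ell m\|u\|_\alpha\|v\|_\alpha\,.\label{N1}
\end{align}
In particular $N(u,v)\in Y$. By Proposition \ref{prop.lin}, a field
$v\in\mathcal B$ solves \eqref{NS} if and only if
\begin{equation}\label{fix}
v=\cS f+\cS N(v,v)\,,
\end{equation}
and then $v$ and its pressure have the stated regularity.

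Since $\ell^2\le m$, the bounds \eqref{small} and \eqref{Sbound}--\eqref{N1}
give an absolute constant $K$ such that
\[
\|\cS f\|_\alpha\le K\gamma\,,\qquad
\|\cS N(u,v)\|_\alpha\le K\|u\|_\alpha\|v\|_\alpha\,.
\]
Take $\epsilon\le1/(4K)$ and $\gamma=\epsilon/(2K)$. The right-hand side of
\eqref{fix} then maps $\mathcal B$ into itself with Lipschitz constant $1/2$. As
$\mathcal B$ is complete for $\|\cdot\|_\alpha$, there is exactly one fixed
point $v$.

Let $g=f+N(v,v)$, so that $v=\cS g$. By \eqref{N1} and \eqref{sum},
\[
\|N(v,v)\|\le C\epsilon m\|\cQ v\|_{W^{1,2}}\le C\epsilon\|\cQ g\|\,.
\]
We fix $\epsilon$ so small that the last constant $C\epsilon$ is at most $1/2$.
Then
\begin{equation}\label{g}
\|\cQ g\|\le2\|\cQ f\|\,,
\end{equation}
and \eqref{sum} gives $E(v)\le C\|\cQ f\|$. This is the second inequality in (i)
and in (ii). Finally, \eqref{est0} and \eqref{N0} give
\begin{equation}\label{zero}
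\|v_0-\cS f_0\|_{W^{1,\infty}}\le C\|\cQ v\|\,\|\nabla\cQ v\|
\le C\|\cQ f\|^2\times
\begin{cases}|\alpha|^{-3/2}\,,&|\alpha|<1\,,\\
|\alpha|^{-1}\,,&|\alpha|\ge1\,.\end{cases}
\end{equation}
Together with \eqref{est0} for $\cS f_0$, this proves the first inequality in
both cases. \qed

\subsection{Proof of Theorem \ref{thm2}}

Let $\alpha_0=\max\{2^{23},(\|f\|_Y/\gamma)^3\}$, where
$\|f\|_Y=\|f_0\|_{L^1}+\|\cQ f\|$. Then \eqref{small} holds for
$|\alpha|\ge\alpha_0$. The field $v_0^{\rm linear}=\cS f_0$ is independent of
$\alpha$ by Proposition \ref{prop.lin}, and
\[
\|v-v_0^{\rm linear}\|_{L^\infty}\le\|v_0-\cS f_0\|_{L^\infty}
+\sum_{n\ne0}\|v_n\|_{L^\infty}\,.
\]
Thus \eqref{axi} follows from \eqref{zero} and Theorem \ref{thm1} (ii). For
\eqref{decomp}, apply Proposition \ref{prop.BL} to $v=\cS g$ and note that
$\|g_n\|\le2\|f\|_Y$ by \eqref{g}. \qed

\appendix
\section{Comparison with the Airy profile}

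We keep the setting of Subsection \ref{sub.fast}. Let $\nu=|n|/\beta\in(0,1)$
and $c=e^{\mp i\pi/6}$, where $\pm$ is the sign of $\alpha n$. Up to a constant
factor, the profile used in \cite{GHM} is the function $G_A$ given by
\[
h_A(\rho)=\frac{\Ai(c\rho+\nu^2c^{-2})}{\Ai(\nu^2c^{-2})}\,,\qquad
G_A(\rho)=-\int_\rho^\infty\frac{\sinh(\nu(s-\rho))}\nu\,h_A(s)\dd s\,.
\]
We claim that
\begin{equation}\label{airy}
|G-G_A|+|\partial_\rho(G-G_A)|\le C\beta^{-1}e^{-2\rho}\,.
\end{equation}

The entire function $\Ai$ solves $\Ai''(z)=z\Ai(z)$ and vanishes only on the
negative real axis. Both $\Ai$ and $\Ai'$ decay faster than any exponential in
the sector $|\arg z|\le\pi/4$; see \cite[Section 10.4]{AS}. Hence $h_A$, $G_A$
and their first derivatives are $O(e^{-4\rho})$, uniformly in $\nu$, and
\[
(-\partial_\rho^2+\nu^2\mp i\rho)h_A=0\,,\qquad h_A(0)=1\,,\qquad
(-\partial_\rho^2+\nu^2)G_A=h_A\,.
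\]
The lower order coefficients of these operators differ from those in
\eqref{scaled} by at most $C(1+\rho)^2/\beta$. Therefore
\[
|A_nh_A|\le C\beta e^{-3\rho}\,,\qquad
|\beta^{-2}H_nG_A-h_A|\le C\beta^{-1}e^{-3\rho}\,.
\]
Lemma \ref{lem.decay} gives $|h-h_A|\le C\beta^{-1}e^{-2\rho}$, and so
$|H_n(G-G_A)|\le C\beta e^{-2\rho}$. No nonzero combination of $r^n$ and
$r^{-n}$ decays exponentially, hence $G-G_A=T_nH_n(G-G_A)$. Now \eqref{airy}
follows from \eqref{T}.

If $G$ is replaced by $G_A$ in $v_{n,\rm BL}$, the decomposition of Proposition
\ref{prop.BL} acquires the fourth term $\widetilde v_n=V_n[b_n(G-G_A)]$. By
\eqref{airy} and \eqref{estBL},
\[
\|\widetilde v_n\|\le C\beta^{-\frac12}|b_n|\le C|\alpha n|^{-1}\|f_n\|\,,
\]
which is the remainder estimate of \cite[Theorem 1.3]{GHM}.

\begin{thebibliography}{99}

\bibitem{AS} M. Abramowitz and I. A. Stegun, \emph{Handbook of Mathematical
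Functions}, National Bureau of Standards, 1964.

\bibitem{Ag} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of
Second-Order Elliptic Equations}, Mathematical Notes 29, Princeton University
Press, 1982.

\bibitem{CWZ} Q. Chen, D. Wu and Z. Zhang, On the stability of shear flows of
Prandtl type for the steady Navier-Stokes equations, arXiv:2106.04173.

\bibitem{FH} R. Farwig and T. Hishida, Stationary Navier-Stokes flow around a
rotating obstacle, Funkcial. Ekvac. 50 (2007), 371--403.

\bibitem{G1} G. P. Galdi, Steady flow of a Navier-Stokes fluid around a rotating
obstacle, J. Elasticity 71 (2003), 1--31.

\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of
the Navier-Stokes Equations. Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{GHM} I. Gallagher, M. Higaki and Y. Maekawa, On stationary
two-dimensional flows around a fast rotating disk, Math. Nachr. 292 (2019),
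273--308. Statement numbers refer to arXiv:1710.01029.

\bibitem{GM} D. G\'erard-Varet and Y. Maekawa, Sobolev stability of Prandtl
expansions for the steady Navier-Stokes equations, arXiv:1805.02928.

\bibitem{GH} Z. Guo and M. Hillairet, Extension of Hamel paradox for the 2D
exterior Navier-Stokes problem, arXiv:2412.17399.

\bibitem{HMN} M. Higaki, Y. Maekawa and Y. Nakahara, On stationary Navier-Stokes
flows around a rotating obstacle in two-dimensions, Arch. Ration. Mech. Anal.
228 (2018), 603--651.

\bibitem{HW} M. Hillairet and P. Wittwer, On the existence of solutions to the
planar exterior Navier Stokes system, J. Differential Equations 255 (2013),
2996--3019.

\bibitem{Hi} T. Hishida, Asymptotic structure of steady Stokes flow around a
rotating obstacle in two dimensions, in \emph{Mathematical Fluid Dynamics,
Present and Future}, Springer, 2016.

\bibitem{PZ} X. Pan and J. Zhao, Vanishing viscosity limit of the 2D stationary
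Navier-Stokes equations outside a rotating disc and its application,
arXiv:2511.12953.

\bibitem{SWX} K. Sha, Y. Wang and C. Xie, Uniform structural stability and
uniqueness of Poiseuille flows in a two dimensional periodic strip,
arXiv:2011.07467.

\bibitem{So} H. Sohr, \emph{The Navier-Stokes Equations. An Elementary
Functional Analytic Approach}, Birkh\"auser, 2001.

\end{thebibliography}

\end{document}
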